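\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}

\title[Toric manifolds with large Betti numbers]{Non-singular projective toric varieties with large Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the asymptotic range of the Betti numbers of non-singular projective toric varieties of odd dimension, up to a factor $2.3$ that does not depend on the dimension.
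In even dimension, the same holds below the middle degree.
In particular, odd-dimensional Delzant polytopes with many facets reach more than $43\%$ of McMullen's bound on the number of vertices, whereas products of polygons and a segment reach an exponentially small fraction of it.
The proof rests on a local-global criterion that decides which lower-dimensional cones of a polytopal sphere can be made non-singular simultaneously.
\end{abstract}
\maketitle

\section{Introduction}
The Betti numbers of simplicial projective toric varieties are completely understood.
They form the $h$-vectors of simplicial polytopes, which are described by the $g$-theorem of Billera--Lee \cite{BL} and Stanley \cite{Stanley}.
In particular, if $X$ has complex dimension~$n$ and Picard number~$p$, then McMullen's upper bound theorem \cite{McMullen} says that the \emph{normalized Betti numbers}
$$
x_i(X)=b_{2i}(X)\Big/\binom{p+i-1}{i}, \qquad 1\le i\le n/2,
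$$
are at most~$1$.
For fixed $n$ and $k\le n/2$, the $g$-theorem shows that the limit points of $(x_1,\dots,x_k)$ as $p\to\infty$ are exactly the vectors
\begin{equation}\label{eq:macaulay}
(t_1,t_2^2,\dots,t_k^k) \quad\text{with}\quad 1=t_1\ge t_2\ge\dots\ge t_k\ge0.
\end{equation}

Much less is known for complete non-singular toric varieties, which we call \emph{toric manifolds}.
Gretenkort, Kleinschmidt, and Sturmfels \cite{GKS} proved that for $n\ge4$, no cyclic $n$-polytope with at least $n+3$ vertices has the combinatorial type of a non-singular fan.
The standard extremal examples are thus unavailable, and their work leaves the following problem.
\emph{Which Betti numbers occur for toric manifolds, and how large can they be?}

Resolving the singularities of a cyclic polytope does not answer this question.
Its fan has about $p^{\lfloor n/2\rfloor}$ maximal cones, and the new rays may far outnumber the old ones.
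The obvious non-singular examples are products of $k$ toric surfaces and a projective space, for which $x_k$ tends at best to $k!/k^k$.
This is exponentially small in~$k$, and we are not aware of a better lower bound in the literature.

In this paper, we show that below the middle degree, non-singularity costs at most an absolute constant.
For $2k<n$, put
\begin{equation}\label{eq:theta}
\theta(n,k)=\prod_{j=n-2k+1}^{n}\frac1{\zeta(j)}\ >\ \prod_{j=2}^\infty\frac1{\zeta(j)}=0.4357\ldots,
\end{equation}
where $\zeta$ is the Riemann zeta function.
Theorem~\ref{thm:main} states that projective toric manifolds attain every vector \eqref{eq:macaulay} up to a factor $\theta(n,k)$ in each coordinate.
By Poincar\'e duality, this covers all Betti numbers when $n$ is odd.
Some loss is unavoidable (Theorem~\ref{thm:upper}), and for fixed $k\ge2$ the least possible loss in~$x_k$ has exact order~$2^{-n}$.

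The construction has two steps.
We first perturb a cyclic polytope of fixed size so that many of its cones become non-singular, and we resolve the remaining cones.
We then subdivide some of its edges many times, after which the rays used in the resolution are negligible.
The first step is governed by Theorem~\ref{thm:localglobal}: for cones that are not maximal, the only obstructions are the obvious ones over finite fields.

In the last section, we apply these results to the number of vertices of Delzant polytopes, and we give sharper bounds for the fourth Betti number.
Our answer is not complete in two respects.
We do not find the optimal constants, and the middle Betti number in even dimension is treated only for $n=4$; see Question~\ref{q:even}.

\section{Betti numbers through edge subdivisions}
All fans are complete, simplicial, and rational with respect to $\Z^n\subset\R^n$.
The \emph{underlying complex}~$K$ of a fan has the rays as vertices, and its faces are the sets of rays that span a cone.
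A cone is \emph{non-singular} if its primitive generators are part of a basis of~$\Z^n$.
A fan is \emph{projective} if it consists of the cones over the proper faces of a polytope having the origin in its interior.

Let $X$ be a toric manifold whose fan has $m$ rays, and let $f_{i-1}$ be the number of faces of~$K$ with $i$ vertices.
Then $p=m-n$, and by \cite[Theorem~12.3.12]{CLS} and Poincar\'e duality,
$$
b_{2i}(X)=\sum_{j=0}^i(-1)^{i-j}\binom{n-j}{i-j}f_{j-1}.
$$
Since $f_{j-1}\le m^j$, for fixed $n$ we have
\begin{equation}\label{eq:bf}
x_i(X)=\frac{i!\,f_{i-1}}{p^i}+O(1/p).
\end{equation}

The \emph{stellar subdivision} of a non-singular fan at a face~$\sigma$ with at least two vertices inserts the sum of the primitive generators of~$\sigma$ as a new ray.
It corresponds to a blow-up along a smooth center, so it preserves non-singularity and projectivity.
The faces on the old vertices after this operation are exactly the old faces that do not contain~$\sigma$.
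We also need toric resolution in the following form.

\begin{theorem}[{\cite[Theorem~11.1.9]{CLS}}]\label{thm:resolution}
Every projective fan~$\Sigma$ has a non-singular projective refinement that contains every non-singular cone of~$\Sigma$.
\end{theorem}

Let $H$ be a simplicial complex with a nonempty finite vertex set~$V$.
We call $H$ \emph{$n$-admissible} if there is a non-singular projective fan in~$\R^n$ whose underlying complex has pairwise disjoint edges $e_a$, $a\in V$, such that
$$
e_I=\bigcup_{a\in I}e_a
$$
is a face for every $I\in H$.
Every subcomplex of an $n$-admissible complex, with at least one vertex, is again $n$-admissible.

Write $H_i$ for the set of faces of~$H$ with $i$ vertices, and define the \emph{density}
$$
d_i(H)=\frac{i!\,|H_i|}{|V|^i}.
$$
This is the probability that $i$ independent uniform vertices are distinct and form a face.
Hence $1=d_1(H)\ge d_2(H)\ge\cdots$.
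The next proposition is a toric analogue of the blow-up construction in Tur\'an theory.

\begin{proposition}\label{prop:density}
Let $H$ be $n$-admissible.
Then there are $n$-dimensional projective toric manifolds~$X_p$ with Picard number~$p$, defined for all large~$p$, such that $x_i(X_p)\to d_i(H)$ for every $i\le n/2$.
\end{proposition}
\begin{proof}
Take a fan and edges as in the definition.
Suppose that $e_I$ is a face for some $I\notin H$.
The stellar subdivision at~$e_I$ removes this face.
It keeps $e_J$ for all $J\in H$, since $I\not\subset J$.
Repeating this step, we may assume that $e_I$ is a face if and only if $I\in H$.
Let $K$ be the underlying complex and $p_0$ the Picard number.

Write $p-p_0=\sum_{a\in V}N_a$ with nonnegative integers $N_a=p/|V|+O(1)$.
By successive stellar subdivisions at edges, replace each~$e_a$ by a path with $N_a$ interior vertices.
Let $X_p$ be the resulting projective toric manifold.
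Each facet~$\sigma$ of~$K$ has been replaced by the join of the paths coming from the edges $e_a\subset\sigma$ and the simplex on the other vertices of~$\sigma$.

We count the faces with $i$ vertices.
There are $O(p^{i-1})$ of them that contain a vertex of~$K$.
Two vertices of a face that lie on the same path are consecutive on it, so there are $O(p^{i-1})$ faces with two vertices on one path.
Finally, a set of $i$ interior vertices taken from distinct paths, indexed by~$I$, is a face if and only if $e_I\in K$.
Therefore
$$
f_{i-1}=|H_i|\,(p/|V|)^i+O(p^{i-1}),
$$
and \eqref{eq:bf} gives the result.
\end{proof}

For $s\ge1$, write $[s]=\{1,\dots,s\}$.
Let $H[s]$ be the complex on $V\times[s]$ whose faces are the sets that project bijectively onto a face of~$H$.

\begin{lemma}\label{lem:replicate}
If $H$ is $n$-admissible, then so is $H[s]$.
\end{lemma}
\begin{proof}
Replace each $e_a$ by a path with $2s-1$ edges, and let $e_{(a,j)}$ be the $(2j-1)$st edge of this path.
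These edges are pairwise disjoint.
By the description of the facets in the previous proof, the edges indexed by a face of~$H[s]$ lie in a common facet.
\end{proof}

\section{Fans with prescribed non-singular cones}
Let $L$ be a simplicial complex and $\ell$ a prime.
As in Davis--Januszkiewicz \cite{DJ}, a \emph{mod~$\ell$ characteristic map} of~$L$ to~$\F_\ell^n$ assigns a vector to each vertex so that the vectors assigned to any face are linearly independent.
We write $|K|$ for the number of faces of a complex~$K$.

\begin{theorem}\label{thm:localglobal}
Let $K$ be the boundary complex of a simplicial $n$-polytope, and $L$ a subcomplex that contains no facet of~$K$.
The following are equivalent.
\begin{enumerate}
\item There is a projective fan with underlying complex~$K$ in which every face of~$L$ spans a non-singular cone.
\item The complex $L$ has a mod~$\ell$ characteristic map to~$\F_\ell^n$ for every prime~$\ell$.
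\item The complex $L$ has a mod~$\ell$ characteristic map to~$\F_\ell^n$ for every prime $\ell\le|K|$.
\end{enumerate}
\end{theorem}
\begin{proof}
Reducing the primitive generators modulo~$\ell$ shows that (1) implies (2), and (2) clearly implies (3).
Assume (3), and denote the given maps by~$\lambda_\ell$.

Let $[m]$ be the vertex set of~$K$, and place the origin in the interior of the polytope.
A small perturbation of the vertices of a simplicial polytope does not change its boundary complex.
Hence there are nonempty open cones $U_1,\dots,U_m\subset\R^n\setminus\{0\}$ such that any lattice vectors $a_v\in U_v$ span the rays of a projective fan with underlying complex~$K$.
We choose $a_v\in U_v\cap\Z^n$ for $v=1,\dots,m$ in turn, so that
\begin{itemize}
\item[(a)] if $v$ is a vertex of~$L$, then $a_v\equiv\lambda_\ell(v)\pmod\ell$ for every prime $\ell\le|K|$, and
\item[(b)] for every face $\sigma\subset[v]$ of~$L$, the vectors $a_u$, $u\in\sigma$, are part of a basis of~$\Z^n$.
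\end{itemize}

If $v$ is not a vertex of~$L$, any choice works.
Otherwise, put
$$
\cA=\{\tau\subset[v-1]\mid\tau\cup\{v\}\in L\}
\quad\text{and}\quad
\Lambda_\tau=\Z^n/\langle a_u\mid u\in\tau\rangle \quad(\tau\in\cA).
$$
Then $|\cA|\le|K|$.
Each $\Lambda_\tau$ is free by the induction hypothesis.
It has rank at least~$2$, because $|\tau\cup\{v\}|\le n-1$.
Write $w_\tau$ for the image of $w\in\Z^n$ in~$\Lambda_\tau$.
Condition~(b) asks that $(a_v)_\tau$ be primitive for all $\tau\in\cA$, that is, nonzero modulo every prime.

Choose $y\in U_v\cap\Z^n$ with $y_\tau\ne0$ for all $\tau\in\cA$.
Let $S$ be the finite set of primes~$\ell$ such that $\ell\le|K|$, or $y_\tau\in\ell\Lambda_\tau$ for some~$\tau$.
For each $\ell\in S$, there is a vector $z_\ell\in\F_\ell^n$ whose image in every $\Lambda_\tau/\ell\Lambda_\tau$ is nonzero.
Indeed, if $\ell\le|K|$, we take $z_\ell=\lambda_\ell(v)$, which works by (a) for the earlier vertices.
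If $\ell>|K|$, we use that fewer than $\ell$ proper subspaces cannot cover~$\F_\ell^n$.

The vectors $z\in\Z^n$ with $z\equiv z_\ell\pmod\ell$ for all $\ell\in S$ form a coset of a sublattice of finite index.
Such a coset is not covered by finitely many proper linear subspaces.
Since each $\Lambda_\tau$ has rank at least~$2$, we may therefore choose such a~$z$ for which $y_\tau$ and $z_\tau$ are linearly independent for all~$\tau$.

Let $T$ be the set of primes $\ell\notin S$ such that $y_\tau$ and $z_\tau$ are linearly dependent modulo~$\ell$ for some~$\tau$.
It is finite, since each of its elements divides one of finitely many nonzero $2\times2$ minors.
Let $\ell\in T$.
Every $y_\tau$ is nonzero modulo~$\ell$, so $z_\tau+ty_\tau$ vanishes modulo~$\ell$ for at most one residue~$t$.
As $\ell>|\cA|$, there is a residue~$t_\ell$ for which it vanishes for no~$\tau$.

By the Chinese remainder theorem, there are arbitrarily large integers~$t$ with
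$$
t\equiv0\pmod\ell\quad(\ell\in S),\qquad t\equiv t_\ell\pmod\ell\quad(\ell\in T).
$$
For such a~$t$ large enough, $a_v=z+ty$ lies in the open cone~$U_v$, and it satisfies~(a).
Its image in each~$\Lambda_\tau$ is nonzero modulo the primes in~$S$ by the choice of~$z$, modulo the primes in~$T$ by the choice of~$t$, and modulo all other primes by linear independence.
Thus (b) holds, and the induction is complete.
\end{proof}

\begin{remark}
The theorem fails if $L$ is allowed to contain facets.
The boundary of the icosahedron has a mod~$\ell$ characteristic map for every~$\ell$: color it properly by the three standard basis vectors and their sum.
However, every three-dimensional Delzant polytope has a triangular or quadrilateral facet \cite{Delaunay}, so this complex underlies no non-singular projective fan.
\end{remark}

\begin{example}
Let $n\ge4$, let $K$ be the boundary of the cyclic $n$-polytope with $2^n-1$ vertices, and let $L$ be its graph, which is complete.
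Two distinct nonzero vectors with entries in $\{0,1\}$ are linearly independent over every field.
Theorems~\ref{thm:localglobal} and~\ref{thm:resolution} therefore give an $n$-dimensional projective toric manifold with $2^n-1$ pairwise intersecting invariant prime divisors.
Reduction modulo~$2$ shows that this number is the largest possible.
Barali\'c and \v Skrekovski \cite{BS} recently showed that the chromatic number $2^n-1$ is attained by the orbit polytope of a small cover.
The example shows that it is attained by a Delzant polytope.
\end{example}

\begin{proposition}\label{prop:admissible}
Let $2q>n$, and let $K$ be the boundary of the cyclic $n$-polytope with vertices $1,\dots,2q$ in their natural order.
Put $e_a=\{2a-1,2a\}$.
Let $H$ be a complex on a nonempty subset of~$[q]$ all of whose faces have fewer than $n/2$ vertices.
Suppose that for each prime $\ell\le|K|$ there is a map $\lambda_\ell\colon[2q]\to\F_\ell^n$ that is linearly independent on~$e_I$ for every $I\in H$.
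Then $H$ is $n$-admissible.
\end{proposition}
\begin{proof}
Place the vertex~$v$ at $(v,v^2,\dots,v^n)$.
For $I\in H$, the polynomial $\prod_{a\in I}(v-2a+1)(v-2a)$ in~$v$ has degree less than~$n$, vanishes on~$e_I$, and is positive at all other integers.
Hence $e_I$ is a face of~$K$, and it is not a facet.
Apply Theorem~\ref{thm:localglobal} to the subcomplex generated by these faces, and then apply Theorem~\ref{thm:resolution}.
\end{proof}

\section{Betti numbers of toric manifolds with large Picard number}
We now prove the main result.

\begin{theorem}\label{thm:main}
Let $2\le k<n/2$, let $1=t_1\ge t_2\ge\dots\ge t_k\ge0$, and let $\varepsilon>0$.
For every sufficiently large~$p$, there is an $n$-dimensional projective toric manifold~$X$ with Picard number~$p$ such that
$$
\theta(n,k)\,t_i^i-\varepsilon\le x_i(X)\le t_i^i+\varepsilon\qquad\text{for all }1\le i\le k.
$$
\end{theorem}
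\begin{proof}
Write $\theta=\theta(n,k)$.
Choose $q>n$ with $k!\binom qk/q^k\ge1-\varepsilon/3$, and let $K$ and~$e_a$ be as in Proposition~\ref{prop:admissible}.
For each prime $\ell\le|K|$ and each $v\in[2q]$, choose $\lambda_\ell(v)\in\F_\ell^n$ uniformly and independently at random.
Let $H$ consist of the sets $I\subset[q]$ with $|I|\le k$ such that every~$\lambda_\ell$ is linearly independent on~$e_I$.
A given $k$-element set belongs to~$H$ with probability
$$
\prod_{\ell\le|K|}\ \prod_{j=n-2k+1}^{n}(1-\ell^{-j})\ge\theta,
$$
by the Euler product for~$\zeta$.
We may thus fix a choice with $|H_k|\ge\theta\binom qk$.
By Proposition~\ref{prop:admissible}, $H$ is $n$-admissible.
It has at most $q$ vertices, so
\begin{equation}\label{eq:dH}
1\ge d_i(H)\ge d_k(H)\ge\theta-\varepsilon/3\qquad(i\le k).
\end{equation}

Let $H'$ consist of the faces~$I$ of~$H[s]$ such that $j\le t_{|I|}\,s$ for all $(a,j)\in I$.
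Since the $t_i$ are non-increasing, $H'$ is a subcomplex, and it is $n$-admissible by Lemma~\ref{lem:replicate}.
Since $t_1=1$, it contains every vertex of~$H[s]$.
Hence
$$
d_i(H')=d_i(H)\left(\frac{\lfloor t_is\rfloor}{s}\right)^i.
$$
For large~$s$, \eqref{eq:dH} gives $\theta t_i^i-2\varepsilon/3\le d_i(H')\le t_i^i$.
The theorem follows by applying Proposition~\ref{prop:density} to~$H'$.
\end{proof}

\begin{remark}
The constant $\theta(n,k)$ is the probability that $2k$ random vectors in~$\Z^n$ are part of a basis, as computed by Elizalde and Woods \cite{EW}.
\end{remark}

In the opposite direction, reduction modulo~$2$ keeps toric manifolds away from McMullen's bound.
The argument is of Tur\'an type; see \cite{PWW} for closely related extremal results on matroids.
We use the theorem of Anari, Oveis Gharan, and Vinzant \cite{AOV} that the basis generating polynomial of any matroid is log-concave on the positive orthant.

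\begin{theorem}\label{thm:upper}
Let $2\le k\le n/2$.
Every $n$-dimensional toric manifold~$X$ with Picard number~$p$, projective or not, satisfies
$$
x_k(X)\le\prod_{i=1}^{k-1}\frac{2^n-2^i}{2^n-1}+O(1/p),
$$
where the implied constant depends only on~$n$.
\end{theorem}
\begin{proof}
Let $E=\F_2^n\setminus\{0\}$, and let $g(w)=\sum_B\prod_{c\in B}w_c$, where $B$ runs over the linearly independent $k$-element subsets of~$E$.
These sets are the bases of a matroid, so $g$ is log-concave.
It is invariant under $\mathrm{GL}_n(\F_2)$, which acts transitively on~$E$.
By averaging over this group and by continuity, the maximum of~$g$ on $\{w\ge0,\ \sum_cw_c=m\}$ is attained at the constant vector.

Let $w_c$ be the number of rays of the fan of~$X$ whose primitive generator reduces to~$c$ modulo~$2$.
The generators of each cone remain independent modulo~$2$, so
$$
f_{k-1}\le g(w)\le\frac{m^k}{k!}\prod_{i=0}^{k-1}\frac{2^n-2^i}{2^n-1}.
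$$
Since $m=n+p$, the result follows from~\eqref{eq:bf}.
\end{proof}

Let $\beta^-(n,k)$ and $\beta^+(n,k)$ be the lower and upper limits, as $p\to\infty$, of the maximum of $x_k(X)$ over the $n$-dimensional projective toric manifolds with Picard number~$p$.
We have $1-\zeta(j)^{-1}\le\zeta(j)-1\le3\cdot2^{-j}$ for $j\ge2$.
Thus the two theorems give
$$
1-3\cdot2^{2k-n}\le\beta^-(n,k)\le\beta^+(n,k)\le1-2^{-n}\qquad(2\le k<n/2).
$$
For fixed~$k$, the loss caused by non-singularity therefore has exact order~$2^{-n}$.

\section{Applications}
\subsection{Upper bound for the number of vertices of Delzant polytopes}
A polytope is \emph{Delzant} if its normal fan is non-singular.
Let $D(n,m)$ be the largest number of vertices of a Delzant $n$-polytope with $m$ facets.
Let $M(n,m)$ be the corresponding maximum over all $n$-polytopes, which is attained by the dual of a cyclic polytope \cite{McMullen}.

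\begin{proposition}\label{prop:delzant}
Let $n=2k+1\ge5$.
For all sufficiently large~$m$,
$$
0.435\,M(n,m)\le D(n,m)\le(1-2^{-n})\,M(n,m).
$$
\end{proposition}
\begin{proof}
Put $p=m-n$.
The number of vertices of a Delzant polytope is the sum of the Betti numbers of its toric manifold~$X$.
By Poincar\'e duality, it equals $2b_{2k}(X)+O(p^{k-1})$.
Also $M(n,m)=2\binom{p+k-1}{k}+O(p^{k-1})$.
Hence the lower and upper limits of $D(n,m)/M(n,m)$ are $\beta^-(n,k)$ and $\beta^+(n,k)$.
Theorem~\ref{thm:main} with $t_1=\dots=t_k=1$, together with \eqref{eq:theta}, gives $\beta^-(n,k)>0.435$.
Theorem~\ref{thm:upper} gives $\beta^+(n,k)<1-2^{-n}$.
\end{proof}

\subsection{The fourth Betti number}
By \eqref{eq:bf}, $x_2(X)$ is asymptotically the proportion of pairs of invariant prime divisors that meet.
In this case, the random maps can be replaced by partial spreads.
Put $s_n=(2^n-1)/3$ for even~$n$, and $s_n=(2^n-5)/3$ for odd~$n$.

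\begin{proposition}
For $n\ge5$,
$$
1-\frac1{s_n}\le\beta^-(n,2)\le\beta^+(n,2)\le1-\frac1{2^n-1}.
$$
\end{proposition}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}.
For the lower bound, we recall that $\F_\ell^n$ contains $s_n$ two-dimensional subspaces with pairwise trivial intersections \cite{Beutelspacher}.
Indeed, $s_2=s_3=1$ and $s_n=s_{n-2}+2^{n-2}$.
For $n\ge4$, write $\F_\ell^n=W\oplus F$, where $F$ is the field with $\ell^{n-2}$ elements and $W$ is a copy of a two-dimensional subspace of~$F$.
The $\ell^{n-2}$ subspaces $\{(w,cw)\mid w\in W\}$, $c\in F$, meet each other and $0\oplus F$ trivially.
The claim follows by induction.

Take $q=s_n$, and let $\lambda_\ell$ send $e_a$ to a basis of the $a$th subspace.
By Proposition~\ref{prop:admissible}, the complete graph on $s_n$ vertices is $n$-admissible.
Its density $d_2$ is $1-1/s_n$, so Proposition~\ref{prop:density} gives the bound.
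\end{proof}

When $n=4$, two disjoint edges span a maximal cone, and Theorem~\ref{thm:localglobal} does not apply.
An explicit configuration still improves on the value $1/2$ given by products of two surfaces.

\begin{proposition}
We have $3/4\le\beta^-(4,2)\le\beta^+(4,2)\le14/15$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:density} and Theorem~\ref{thm:upper}, it suffices to show that the complete graph on four vertices is $4$-admissible.
Let $\omega=e^{\pi i/3}$, so that $\omega^2=\omega-1$.
We identify $\Z^4\subset\R^4$ with $\Z[\omega]^2\subset\C^2$, and put
$$
u_0=(1,0),\quad u_1=(1,1),\quad u_2=(1,\omega),\quad u_3=(0,1),
\qquad(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(0,0,1-2\omega,1).
$$
Any two of the $u_a$ form a basis of $\Z[\omega]^2$ over $\Z[\omega]$.
Let $L_{ab}$ be the complex linear form with $L_{ab}(u_a)=\alpha_a$ and $L_{ab}(u_b)=\alpha_b$.
In coordinates $(x,y)$,
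\begin{align*}
L_{01}&=0, & L_{02}&=-(1+\omega)y, & L_{03}&=y,\\
L_{12}&=(\omega-2)(y-x), & L_{13}&=y-x, & L_{23}&=(1-3\omega)x+y.
\end{align*}
For each~$c$, the following table lists the three numbers $\alpha_c-L_{ab}(u_c)$ with $c\notin\{a,b\}$, and a real linear function of $r+s\omega$ that is positive on all three.
\begin{center}
\begin{tabular}{ccc}
\toprule
$c$ & $\alpha_c-L_{ab}(u_c)$ & function\\
\midrule
$0$ & $\omega-2,\quad 1,\quad 3\omega-1$ & $r+3s$\\
$1$ & $1+\omega,\quad -1,\quad 3\omega-2$ & $-r+2s$\\
$2$ & $1-2\omega,\quad 1-3\omega,\quad 2-3\omega$ & $-s$\\
$3$ & $1,\quad 2+\omega,\quad 3-\omega$ & $r$\\
\bottomrule
\end{tabular}
\end{center}
Hence the numbers $z\in\C$ with $\re\big(z(\alpha_c-L_{ab}(u_c))\big)>0$ for all three pairs form a nonempty open cone.
Like every nonempty open cone in the plane, it contains a $\Z$-basis $z_c,z_c'$ of the lattice~$\Z[\omega]$.

On real linear forms $\xi\colon\C^2\to\R$, impose the eight inequalities
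$$
\xi(zu_c)\le\re(z\alpha_c),\qquad z\in\{z_c,z_c'\},\quad 0\le c\le3.
$$
The form $\re L_{ab}$ satisfies the four inequalities with $c\in\{a,b\}$ with equality, and the other four strictly.
It is thus a simple vertex of this polyhedron, and the four normal vectors at this vertex form a basis of~$\Z^4$.
Intersect the polyhedron with a large box having integral facet normals, and perturb all right-hand sides slightly so that the result is a simple polytope.
The six vertices persist, with the same normal cones.
The normal fan is projective, and by Theorem~\ref{thm:resolution} it has a non-singular projective refinement containing these six cones.
The edges $e_c=\{z_cu_c,z_c'u_c\}$ are as required.
\end{proof}

Table~\ref{table:b4} displays these bounds for small~$n$.
The column $n=5$ also bounds the limit points of $D(5,m)/M(5,m)$.
\begin{table}[ht]
\begin{tabular}{lccccc}
\toprule
$n$ & $4$ & $5$ & $6$ & $7$ & $8$\\
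\midrule
lower bound for $\beta^-(n,2)$ & $3/4$ & $8/9$ & $20/21$ & $40/41$ & $84/85$\\
upper bound for $\beta^+(n,2)$ & $14/15$ & $30/31$ & $62/63$ & $126/127$ & $254/255$\\
\bottomrule
\end{tabular}
\caption{Bounds for the normalized fourth Betti number}\label{table:b4}
\end{table}

For $n=2k$, the product \eqref{eq:theta} would contain the factor $1/\zeta(1)=0$, and our method gives no bound that is uniform in~$k$.

\begin{question}\label{q:even}
Does $\beta^+(2k,k)$ tend to zero as $k\to\infty$?
\end{question}

\end{document}
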